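\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{Optimal $\ell_p$ Column Subset Selection Beyond $\widetilde{O}(k)$ Columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the error of entrywise $\ell_p$ column subset selection depends on the number $r$ of selected columns. For $1\le p<2$, Mahankali and Woodruff obtained an $\widetilde O(k^{1/p-1/2})$-approximation to the best rank-$k$ matrix using $\widetilde O(k)\log d$ of the $d$ columns, and a nearly matching lower bound for $\widetilde O(k)$ columns. We give a polynomial time algorithm that is optimal at all larger budgets as well. For every $1<p<\infty$ and every $r\ge C_pk\log k$, it selects at most $r$ columns, and its approximation factor is within a constant of the best worst-case factor that $r$ columns can achieve, regardless of running time. For $p=1$ the same holds with $O(r\log k)$ columns.

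We then estimate this optimal factor. For $1<p<2$ it is $o(k^{1/p-1/2})$ already with $O(k\log k)$ columns. On the other hand, we show that $\poly(k)$ columns cannot give a factor below $k^{(1/p-1/2)/2-o(1)}$, whereas the previous lower bound applied only to $k\cdot\polylog(k)$ columns. Analogous bounds hold for $p>2$. The exact exponent for $\poly(k)$ columns remains open.
\end{abstract}

\section{Introduction}

In entrywise $\ell_p$ low rank approximation we are given $A\in\R^{n\times d}$ and a rank parameter $k$, and we compete with
\[
\OPT=\min_{\rank B\le k}\|A-B\|_p,\qquad\text{where }\|M\|_p=\Big(\sum_{i,j}|M_{ij}|^p\Big)^{1/p}.
\]
Values $p<2$ are of interest because they limit the influence of outliers. In \emph{column subset selection}, the left factor must consist of columns of $A$, which keeps it sparse and interpretable. The cost of a set $S\subseteq[d]$ is $\cost(S)=\min_X\|A_SX-A\|_p$. We write $\rho_p(k,r)$ for the infimum of all $\rho$ such that every real matrix has a set $S$ with $|S|\le r$ and $\cost(S)\le\rho\cdot\OPT$. No algorithm selecting $r$ columns can have a worst-case approximation factor below $\rho_p(k,r)$.

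Song, Woodruff and Zhong \cite{SWZ17} showed that for $p=1$, some $O(k\log k)$ columns give an $O(\sqrt{k\log k})$-approximation, and that $\poly(k)$ columns cannot in general beat $k^{1/2-\delta}$, for any constant $\delta>0$. The polynomial time algorithms of \cite{CGK17,DWZ19,SWZ19} select $O(k\log d)$ columns and have larger factors. The main theorem of Mahankali and Woodruff \cite{MW21} achieves $\widetilde O(k^{1/p-1/2})$ in polynomial time with $\widetilde O(k)\log d$ columns, for $1\le p<2$. They also proved a lower bound of $k^{1/p-1/2-\delta}$ for $k\cdot\polylog(k)$ columns. Woodruff and Yasuda \cite{WY23} reduced the logarithmic factors in the approximation for $p=1$, and achieved $O(k^{1/2-1/p})$ with $O(k\log d)$ columns for $p>2$.

These guarantees concern a budget that is nearly linear in $k$, and they do not improve when more columns are allowed. This leaves two questions.
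\begin{center}
{\it {\bf Question 1:} Can a polynomial time algorithm match $\rho_p(k,r)$ for a given budget $r$?}

\smallskip
{\it {\bf Question 2:} For $1<p<2$, do additional columns help? Can $\poly(k)$ columns give a constant factor?}
\end{center}

\subsection{Our Results}

Throughout, $p'$ is the conjugate exponent of $p$, logarithms are to base $2$, $k\ge16$, and
\[
q=\max(p,p'),\qquad \theta=\Big|\frac1p-\frac12\Big|=\frac12-\frac1q,\qquad \lambda=\frac{\log k}{\log\log k}.
\]
We work with real arithmetic and, as in \cite{MW21}, treat $\ell_p$ regression and the singular value decomposition as polynomial time operations. Table \ref{tab} compares our bounds with earlier ones.

\subsubsection{An Algorithm That Is Optimal for the Given Budget}

Our main result answers Question 1.

\begin{theorem}[Optimal Column Subset Selection]\label{thm:main}
For every $1<p<\infty$ there are a constant $C_p$ and a randomized algorithm that, given $A$, $k$ and $r\ge C_pk\log k$, runs in $\poly(nd)$ time and returns at most $r$ columns $S$ such that, with probability at least $0.9$,
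\[
\cost(S)\le C_p\,\rho_p(k,r)\cdot\OPT .
\]
For $p=1$ and every $r\ge k$, the same guarantee holds with $O(r\log k)$ columns.
\end{theorem}

Neither the number of columns nor the approximation factor depends on $n$ or $d$. The algorithm does not need to know $\rho_p(k,r)$.

\subsubsection{Explicit Approximation Factors}

\begin{theorem}[Going Below $k^\theta$]\label{thm:upper}
The algorithm of Theorem \ref{thm:main} has the following guarantees.
\begin{enumerate}
\item For $1<p<\infty$ with $p\neq2$, and $r\ge C_pk\log k$, its approximation factor is
$O_p\big(\sqrt k/r^{1/q}+(k/\lambda)^{\theta}\big)$.
\item For $1\le p<\infty$ and integers $1\le t\le k$, it achieves the factor $O_p((k/t)^\theta)$ with $O_p\big(\binom{k+t}{t}\log k\big)$ columns.
\end{enumerate}
\end{theorem}

For $1<p<2$, part 1 gives a factor $o(k^{1/p-1/2})$ with $O_p(k\log k)$ columns. This improves both the number of columns and the approximation factor of \cite{MW21}.

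\subsubsection{Lower Bounds}

\begin{theorem}[Lower Bounds for Large Budgets]\label{thm:lower}
Let $r\ge k$.
\begin{enumerate}
\item For $1<p<\infty$, $\rho_p(k,r)=\Omega_p(\sqrt k/r^{1/q})$. Also, $\rho_1(k,r)=\Omega(\sqrt{k/\log r})$.
\item For $1<p<\infty$, $\rho_p(k,r)\ge k^{\theta/2}\cdot r^{-3/\log\log k}\cdot2^{-O(\sqrt{\log k})}$. In particular, $\rho_p(k,r)\ge k^{\theta/2-o(1)}$ whenever $r\le k^{o(\log\log k)}$.
\end{enumerate}
\end{theorem}

Part 1 comes from random matrices, like the bounds of \cite{SWZ17,MW21}, and removes the loss of $k^\delta$ in the latter. It becomes trivial at $r=k^{q/2}$, which might suggest that $\poly(k)$ columns give a constant factor when $p>1$. Part 2 rules this out for every $p\ne2$.

Together, Theorems \ref{thm:upper} and \ref{thm:lower} show that $\rho_p(k,r)=\Theta_p(\sqrt k/r^{1/q})$ for $C_pk\log k\le r\le k\lambda^{q/2-1}$. This range is nonempty for large $k$ when $1<p<4/3$ or $p>4$. They also determine $\rho_1(k,r)$ within a factor $O(\sqrt{\log k})$ for $C_1k\log k\le r\le2^k$.

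We do not obtain a closed form for $\rho_p$ in general. For $r=k^C$ with $C$ a large constant and $1<p<2$, the factor that our algorithm attains lies between $k^{\theta/2-o(1)}$ and $O_p((k/\lambda)^\theta)$, and we leave its exponent open.

\begin{table}[ht]
\centering
\begin{tabular}{|c c c c|}
\hline
Paper & Range of $p$ & Number of Columns & Approximation Factor\\
\hline
\multicolumn{4}{|c|}{Polynomial time algorithms}\\
\cite{MW21} & $[1,2)$ & $\widetilde O(k)\log d$ & $k^\theta\polylog(k)$\\
\cite{WY23} & $1$ & $O(k\log\log k\,\log^2d)$ & $O(\sqrt{k\log\log k})$\\
\cite{WY23} & $(2,\infty]$ & $O(k\log d)$ & $O(k^\theta)$\\
This paper & $(1,\infty)$ & any $r\ge C_pk\log k$ & $O_p(\rho_p(k,r))$\\
This paper & $(1,\infty)\setminus\{2\}$ & $O_p(k\log k)$ & $o(k^\theta)$\\
This paper & $1$ & $O(r\log k)$ & $O(\rho_1(k,r))$\\
\hline
\multicolumn{4}{|c|}{Lower bounds}\\
\cite{SWZ17} & $1$ & $\poly(k)$ & $k^{1/2-\delta}$\\
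\cite{MW21} & $(1,2)$ & $k\cdot\polylog(k)$ & $k^{\theta-\delta}$\\
This paper & $(1,\infty)$ & $k^{o(\log\log k)}$ & $k^{\theta/2-o(1)}$\\
\hline
\end{tabular}
\caption{Results for $\ell_p$ column subset selection, where $\theta=|1/p-1/2|$.}\label{tab}
\end{table}

\subsection{Our Techniques}

\paragraph{One Quantity for Both Directions.}
Suppose that each of $N$ columns is far from the span of the others, relative to its error under the optimal rank-$k$ approximation. The linear functionals that witness this write the identity $I_N$ as a rank-$k$ matrix plus a matrix with a small factorization through $\ell_p$. Conversely, any such decomposition is a hard instance. So the problem is governed by the distance from $I_N$ to rank $k$ in a factorization norm. We denote the reciprocal of this distance by $\alpha_p(k,N)$.

\paragraph{The Algorithm.}
The algorithms of \cite{CGK17,MW21} sample uniformly and cover a constant fraction of the columns per round, which takes $\log d$ rounds. We use the adaptive sampling of \cite{DRVW06,DV07}. A leave-one-out argument, as in the sampling lemma of G\"artner and Welzl \cite{GW01}, shows that $2N$ samples halve the cost in excess of the level set by $\alpha_p(k,N)$. Two further steps bring the total number of columns down to $r$. First, we repeatedly compress the current solution to $k$ columns and sample again, which removes the dependence on $d$. Second, we prove that doubling $N$ changes $\alpha_p(k,N)$ by only a constant factor. Thus the sample sizes can grow geometrically, and the last round dominates.

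\paragraph{Upper Bounds on $\alpha_p$.}
It suffices to find an operator of small trace and small norm that fixes a given $k$-dimensional subspace. This is the trace argument familiar from the approximation property of Banach spaces; see \cite{Enf73,JP91}. We build the operator by projecting out sparse vectors in parallel batches, with an energy decrement in the style of \cite{FK99}. The second part of Theorem \ref{thm:upper} uses Alon's method of entrywise powers \cite{Alon09}.

\paragraph{The Lower Bound for $\poly(k)$ Columns.}
We index the columns by bilinear forms over a finite field. The forms are supported on a bipartite graph that decomposes into many induced matchings, each covering half of the vertices. Such graphs go back to Ruzsa and Szemer\'edi \cite{RS78}; we use the hypercube, as in \cite{FHS17}. After the variables outside one matching are fixed, all other matchings contribute only linear terms. The remaining kernel lives on a small group, where its norm can be computed directly. The same variables serve every matching, so adding matchings increases the number of columns at no cost in the exponent.

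\subsection{Paper Outline}

Section \ref{sec:id} relates column subsets to $\alpha_p$ and proves part 1 of Theorem \ref{thm:lower}. Section \ref{sec:alg} proves Theorem \ref{thm:main}, Section \ref{sec:upper} proves Theorem \ref{thm:upper}, and Section \ref{sec:lower} proves part 2 of Theorem \ref{thm:lower}.

\section{Column Subsets and Low Rank Approximation of the Identity}\label{sec:id}

\subsection{Preliminaries: Notation and a Factorization Norm}

We write $M_j$ for the $j$th column of $M$, $M^i$ for its $i$th row, $\circ$ for the entrywise product, and $\|M\|_{a\to b}$ for the operator norm from $\ell_a$ to $\ell_b$. Distances are measured in $\ell_p$. We fix a decomposition $A=B+E$ with $\rank B\le k$ and $\|E\|_p=\OPT$.

\begin{definition}
For a matrix $M$, let $\gamma_p(M)$ be the infimum of $\max_i\|g_i\|_{p'}\cdot\max_j\|f_j\|_p$ over all finite-dimensional vectors with $M_{ij}=\langle g_i,f_j\rangle$. For $N>k$, let
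\[
\alpha_p(k,N)=\sup\big\{1/\gamma_p(I_N-L):\rank L\le k\big\}.
\]
\end{definition}

\begin{lemma}[Properties of $\gamma_p$]\label{lem:basic}
The following hold.
\begin{enumerate}
\item $\gamma_p$ is a norm, and $\gamma_p(M\circ M')\le\gamma_p(M)\gamma_p(M')$.
\item Deleting or repeating rows or columns does not increase $\gamma_p$. Neither does multiplying rows by scalars in $[-1,1]$.
\item $\max_{i,j}|M_{ij}|\le\gamma_p(M)\le\max_i\|M^i\|_{p'}$.
\item For $N\times N$ matrices, $|\tr(TM)|\le N\,\|T\|_{p'\to p'}\,\gamma_p(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the triangle inequality, rescale each representation of value $c$ so that $\|f_j\|_p\le c^{1/p}$ and $\|g_i\|_{p'}\le c^{1/p'}$, and concatenate. For entrywise products, take tensor products. Part 2 is immediate. Part 3 follows from H\"older's inequality and the representation $g_i=M^i$, $f_j=e_j$.

For part 4, let $g(\omega),f(\omega)\in\R^N$ list the $\omega$th coordinates of the $g_i$ and of the $f_j$. Then
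\[
|\tr(TM)|=\Big|\sum_\omega\langle f(\omega),Tg(\omega)\rangle\Big|\le\|T\|_{p'\to p'}\sum_\omega\|f(\omega)\|_p\|g(\omega)\|_{p'} .
\]
By H\"older's inequality, the last sum is at most $N^{1/p}\max_j\|f_j\|_p\cdot N^{1/p'}\max_i\|g_i\|_{p'}$.
\end{proof}

It follows that $\alpha_p(k,N)$ is at least $1$ and is nonincreasing in $N$. Transposition shows that $\alpha_p=\alpha_{p'}$ for $1<p<\infty$. So in all estimates of $\alpha_p$ we may assume $p\le2$, and then $p'=q$.

\begin{lemma}[Test Operators]\label{lem:test}
Let $L,T\in\R^{N\times N}$ satisfy $TL=L$ and $\tr T\le N/2$. Then
\[
1/\gamma_p(I-L)\le2\,(1+\|T\|_{p'\to p'}).
\]
In particular, $\alpha_p(k,N)\le5k^\theta$ for all $N\ge2k$.
\end{lemma}
\begin{proof}
Let $M=I-L$ and $\eps=\gamma_p(M)$. Then $\tr(TM)=\tr T-N+\tr M\le-N/2+\eps N$. Lemma \ref{lem:basic} gives $1/2-\eps\le\eps\|T\|_{p'\to p'}$, which is the first statement. For the second, take $N=2k$ and let $T$ be the orthogonal projection onto the column space of $L$. Comparing $\ell_{p'}$ with $\ell_2$ gives $\|T\|_{p'\to p'}\le(2k)^\theta$.
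\end{proof}

\begin{lemma}[Random Instances]\label{lem:random}
For $1<p<\infty$, $\alpha_p(k,N)\ge\sqrt{k/q}\,(4N)^{-1/q}$. Also, $\alpha_1(k,N)\ge\frac12\sqrt{k/\log(4N)}$.
\end{lemma}
\begin{proof}
Assume $p\le2$, and fix a finite $s$ with $2\le s\le q$. Let $L$ be the Gram matrix of $2N$ independent uniform vectors in $\{\pm k^{-1/2}\}^k$. The matrix $M=I-L$ has zero diagonal, and $\E|M_{ij}|^s\le(s/k)^{s/2}$ by Khintchine's inequality. So for some outcome, $N$ of the rows satisfy $\|M^i\|_s^s\le4N(s/k)^{s/2}$. By Lemma \ref{lem:basic}, the principal submatrix on these indices has $\gamma_p\le(4N)^{1/s}\sqrt{s/k}$. Take $s=q$ if $p>1$, and $s=\log(4N)$ if $p=1$.
\end{proof}

\subsection{The Connection with Column Subsets}

The following instance has the same form as those of \cite{SWZ17,MW21}: a large rank-$k$ block on top of a noise block.

\begin{lemma}[Hard Instances]\label{lem:hard}
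For $r\ge k$, $\rho_p(k,r)\ge\frac12\alpha_p(k,2r)$.
\end{lemma}
\begin{proof}
Let $N=2r$. Suppose $(I_N)_{ij}=\langle y_i,x_j\rangle+\langle g_i,f_j\rangle$, where $x_j,y_i\in\R^k$, $\|f_j\|_p\le1$ and $\|g_i\|_{p'}\le\eps$. For $\tau>0$, let $A$ have the columns $(\tau x_j,f_j)$. Discarding the second block shows that $\OPT\le N^{1/p}$.

The functional $(y_i/\tau,g_i)$ equals $1$ on $A_i$ and vanishes on all other columns. Its norm is at most $\eps+o(1)$ as $\tau\to\infty$. So every unselected column is at distance at least $1/(\eps+o(1))$ from the span of the selected ones. Hence every set of at most $r$ columns has cost at least $(N/2)^{1/p}/(\eps+o(1))$.
\end{proof}

Lemmas \ref{lem:random} and \ref{lem:hard} prove part 1 of Theorem \ref{thm:lower}. We now turn to the converse direction.

\begin{lemma}[Leave-One-Out Bound]\label{lem:loo}
Let $N>k$, and let $j_1,\dots,j_m\in[d]$, possibly with repetitions. Fewer than $N$ positions $i$ satisfy
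\[
d_i:=\dist\big(A_{j_i},\spn\{A_{j_l}:l\ne i\}\big)>\alpha_p(k,N)\,\|E_{j_i}\|_p .
\]
\end{lemma}
\begin{proof}
Write $\alpha=\alpha_p(k,N)$, and suppose that positions $1,\dots,N$ satisfy the inequality. Choose $w_i>0$ with $\|E_{j_i}\|_p\le w_i<d_i/\alpha$. By duality, there are $g_i$ with $\|g_i\|_{p'}=w_i/d_i<1/\alpha$ such that, for $i,l\le N$,
\[
(I_N)_{il}=\langle g_i,A_{j_l}/w_l\rangle=\langle g_i,B_{j_l}/w_l\rangle+\langle g_i,E_{j_l}/w_l\rangle .
\]
The first term on the right is a matrix of rank at most $k$. The second has $\gamma_p<1/\alpha$. This contradicts the definition of $\alpha$.
\end{proof}

\subsection{Doubling the Number of Columns}

\begin{lemma}[Doubling]\label{lem:double}
Let $1<p<\infty$ and $D=74\sqrt q$. For $N\ge2k$, $\alpha_p(k,N)\le D\,\alpha_p(k,2N)$.
\end{lemma}
\begin{proof}
Assume $p\le2$. Let $\rank L\le k$ and $M=I_N-L$, and suppose $M_{ij}=\langle g_i,f_j\rangle$ with $\|f_j\|_p\le1$ and $\|g_i\|_q\le\eps$. By Lemma \ref{lem:test}, $k^{-\theta}\le5\eps$. Let $Y\in\R^{N\times k}$ have orthonormal columns with $YY^TL=L$, and let $y_i$ be its rows. Then $\|y_i\|_2\le1$ and $\sum_i\|y_i\|_2^2=k$.

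We combine four randomly rotated copies of $L$. Let $O_1,\dots,O_4$ be independent uniformly random $k\times k$ orthogonal matrices. Let $L'$ be the $4N\times4N$ matrix whose $(a,b)$ block is $YO_a^TO_bY^TL$. It has rank at most $k$, and its diagonal blocks equal $L$. For $a\ne b$, the $(a,b)$ block is $Z-ZM$, where $Z=YOY^T$ and $O=O_a^TO_b$ is uniformly random. Put $h_i=\sum_lZ_{il}g_l$, so that $(ZM)_{ij}=\langle h_i,f_j\rangle$.

For fixed $y,u\in\R^k$ we have $(\E|\langle y,Ou\rangle|^q)^{1/q}\le\sqrt{q/k}\,\|y\|_2\|u\|_2$, as one sees by writing a random unit vector as a normalized Gaussian. Since $Z_{il}=\langle y_i,Oy_l\rangle$,
\[
\E\|Z^i\|_q\le\sqrt{q/k}\,\Big(\sum_l\|y_l\|_2^q\Big)^{1/q}\le\sqrt q\,k^{-\theta}\le5\sqrt q\,\eps .
\]
The $\omega$th coordinate of $h_i$ is $\langle y_i,OY^Tg(\omega)\rangle$, and $\|Y^Tg(\omega)\|_2\le N^\theta\|g(\omega)\|_q$. Since $\sum_\omega\|g(\omega)\|_q^q\le N\eps^q$,
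\[
\E\|h_i\|_q\le\sqrt{q/k}\,\|y_i\|_2\,N^{\theta+1/q}\,\eps=\sqrt{qN/k}\,\|y_i\|_2\,\eps .
\]
The average of the right-hand side over $i$ is at most $\sqrt q\,\eps$.

We now represent $I-L'$ using four groups of coordinates. Column $(b,j)$ receives $(e_j,f_j)$ in group $b$ and zero elsewhere, a vector of $\ell_p$ norm at most $2$. Row $(a,i)$ receives $(0,g_i)$ in group $a$. In each group $b\ne a$ it receives the pair $(-Z^i,h_i)$ belonging to block $(a,b)$. The $\ell_q$ norm of the part outside group $a$, averaged over the rows, has expectation at most $18\sqrt q\,\eps$. So for some outcome, $2N$ of the rows have total norm at most $37\sqrt q\,\eps$. The principal submatrix of $I-L'$ on these indices has $\gamma_p\le D\eps$.
\end{proof}

\section{Optimal Column Subset Selection via Adaptive Sampling}\label{sec:alg}

\subsection{Preliminaries: Sampling and Compression}

The procedure $\textsc{Sample}(S,t)$ computes $c_j=\dist(A_j,\spn A_S)^p$ for all $j$. It then draws $t$ independent indices with probabilities proportional to $c_j$ and adds them to $S$. If all $c_j$ vanish, it returns $S$.

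\begin{lemma}[One Round of Sampling]\label{lem:round}
Let $S'=\textsc{Sample}(S,t)$. For every $N>k$,
\[
\E\,\cost(S')^p\le\alpha_p(k,N)^p\,\OPT^p+\frac Nt\,\cost(S)^p .
\]
\end{lemma}
\begin{proof}
We may assume $\cost(S)>0$. Call $j$ \emph{uncovered} if the distance from $A_j$ to the span of the $t$ new columns exceeds $\alpha_p(k,N)\|E_j\|_p$. The other columns contribute at most $\alpha_p(k,N)^p\OPT^p$ to $\cost(S')^p$ in total, and an uncovered column contributes at most $c_j$.

The expected sum of $c_j$ over uncovered $j$ equals $\cost(S)^p$ times the probability that one further independent sample is uncovered. The $t+1$ samples are exchangeable, so this probability is less than $N/(t+1)$ by Lemma \ref{lem:loo}.
\end{proof}

\begin{fact}[Barycentric Spanners \cite{AK08}]\label{fact:ak}
Let $K$ be a compact set spanning an $m$-dimensional space. Using polynomially many linear optimizations over $K$, one can find in polynomial time $m$ elements of $K$ such that every element of $K$ is a linear combination of them with coefficients in $[-2,2]$.
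\end{fact}

The next lemma follows the rank reduction and maximum determinant arguments of \cite{CGK17}.

\begin{lemma}[Compression]\label{lem:compress}
Given $A$ and a matrix $\widehat B$ of rank at most $m$, where $m\ge k$, a polynomial time procedure $\textsc{Compress}(\widehat B)$ finds at most $k$ columns $S$ with $\cost(S)\le30m^3\Delta$, where $\Delta=\OPT+\|A-\widehat B\|_p$.
\end{lemma}
\begin{proof}
Apply Fact \ref{fact:ak} to the $\ell_p$ unit balls of the column space and the row space of $\widehat B$. Linear optimization over these balls is an $\ell_p$ regression problem. We obtain $\widehat B=UCV^T$, where the columns of $U$ and $V$ have $\ell_p$ norm at most $1$. By the Hahn--Banach theorem, $U$ and $V$ have left inverses $U^\dagger$ and $V^\dagger$ whose rows have $\ell_{p'}$ norm at most $2$.

By H\"older's inequality, every entry of $C-U^\dagger B(V^\dagger)^T=U^\dagger(\widehat B-B)(V^\dagger)^T$ has absolute value at most $4\Delta$. So the rank-$k$ truncated SVD $C'$ of $C$ satisfies $\|C-C'\|_2\le4m\Delta$, and hence $\|C-C'\|_1\le4m^2\Delta$, where both norms are entrywise. Put $B'=UC'V^T$ and $E'=A-B'$. The triangle inequality gives $\|E'\|_p\le5m^2\Delta$.

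If $E'=0$, return a basis among the columns of $A$. Otherwise let $w_j^p=\|E'_j\|_p^p+\|E'\|_p^p/d$, and apply Fact \ref{fact:ak} to the vectors $B'_j/w_j$. This gives at most $k$ indices $S$ with $B'_j=\sum_{i\in S}c_{ij}(w_j/w_i)B'_i$ and $|c_{ij}|\le2$. The same coefficients fit $A_j$ from $A_S$ with error at most $(2k+1)w_j$. Since $\|w\|_p\le2\|E'\|_p$, we get $\cost(S)\le10(2k+1)m^2\Delta\le30m^3\Delta$.
\end{proof}

\subsection{Algorithm and Analysis}

Let $R(m)=1+\lceil p\log(60m^3)\rceil$. Fix $m_0=O_p(k\log k)$, with $m_0\ge k$, such that $k+4kR(m)\le m/2$ for all $m>m_0$. For $p>1$, let $b=\lceil2D^p\rceil$, with $D$ as in Lemma \ref{lem:double}. We take $C_p$ large enough that $r\ge\max(2m_0,8bk)$.

\begin{algorithm}[ht]
\caption{Column subset selection with budget $r$. The loop on $m$ finds an $O_p(k^\theta)$-approximation with $O_p(k\log k)$ columns. The remaining rounds spend the budget.}\label{alg}
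\begin{algorithmic}
\Procedure{SelectColumns}{$A,k,r,p$}
\State If $r\ge d$, return $[d]$.
\State $S\gets[d]$, \ $m\gets d$
\While{$m>m_0$}
  \State $\widehat B\gets$ the best $\ell_p$ fit to $A$ in the span of $A_S$
  \State $S\gets\textsc{Compress}(\widehat B)$
  \State Repeat $R(m)$ times: $S\gets\textsc{Sample}(S,4k)$
  \State $m\gets k+4kR(m)$
\EndWhile
\If{$p>1$}
  \State $J\gets$ the largest integer with $4b\,2^Jk\le r$
  \State For $i=1,\dots,J$: $S\gets\textsc{Sample}(S,b\,2^ik)$
\Else
  \State Repeat $\lceil\log(15\sqrt k)\rceil$ times: $S\gets\textsc{Sample}(S,4r)$
\EndIf
\State \Return $S$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Analysis of Algorithm \ref{alg}]\label{thm:alg}
For $r$ as in Theorem \ref{thm:main}, Algorithm \ref{alg} runs in $\poly(nd)$ time and returns $S$ with
\[
\E\,\cost(S)^p\le O_p(1)\cdot\alpha_p(k,2r)^p\,\OPT^p .
\]
It selects at most $r$ columns if $p>1$, and $O(r\log k)$ columns if $p=1$.
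\end{theorem}
\begin{proof}
Let $\beta=(5k^\theta)^p$.

\begin{claim}
Before and after each iteration of the while loop, $|S|\le m$ and $\E\,\cost(S)^p\le3\beta\,\OPT^p$.
\end{claim}
\begin{proof}
Initially the cost is zero. Suppose the claim holds before an iteration. Then
\[
\E(\OPT+\cost(S))^p\le2^{p-1}(1+3\beta)\OPT^p\le2^{p+1}\beta\,\OPT^p.
\]
So after \textsc{Compress}, Lemma \ref{lem:compress} gives $\E\,\cost(S)^p\le2(60m^3)^p\beta\,\OPT^p\le2^{R(m)}\beta\,\OPT^p$. By Lemmas \ref{lem:test} and \ref{lem:round} with $N=2k$, each round of sampling replaces a bound $x\,\OPT^p$ by $(\beta+x/2)\OPT^p$. After $R(m)$ rounds the bound is at most $3\beta\,\OPT^p$. The bound on $|S|$ is clear.
\end{proof}

Each iteration at least halves $m$. So the loop ends after at most $\log d$ iterations, with $|S|\le m_0$, and the whole algorithm runs in polynomial time.

Suppose $p=1$. By Lemma \ref{lem:round} with $N=2r$, each remaining round replaces a bound $x\,\OPT$ by $(\alpha_1(k,2r)+x/2)\OPT$. Since $3\beta=15\sqrt k$, the final bound is at most $(2\alpha_1(k,2r)+1)\OPT$. These rounds add $O(r\log k)$ columns.

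Suppose $p>1$. The remaining rounds add at most $2b\,2^Jk\le r/2$ columns, so $|S|\le r$. Let $a_i=\alpha_p(k,2^ik)^p$. By Lemma \ref{lem:round}, after round $i$ we have $\E\,\cost(S)^p\le x_i\OPT^p$, where
\[
x_0=3\beta,\qquad x_i=a_i+x_{i-1}/b .
\]
Lemma \ref{lem:random} gives $\beta=O_p(a_1)$, so $x_1\le Ka_1$ for some $K\ge2$ depending only on $p$. Lemma \ref{lem:double} gives $a_{i-1}\le D^pa_i\le ba_i/2$ for $i\ge2$. By induction, $x_i\le(1+K/2)a_i\le Ka_i$.

Finally, $2r<16b\cdot2^Jk$. Applying Lemma \ref{lem:double} another $\lceil\log(16b)\rceil$ times shows that $a_J=O_p(\alpha_p(k,2r)^p)$.
\end{proof}

Theorem \ref{thm:main} follows from Theorem \ref{thm:alg}, Lemma \ref{lem:hard} and Markov's inequality. We have also shown that
\[
\rho_p(k,r)=\Theta_p(\alpha_p(k,2r))\qquad\text{for }1<p<\infty\text{ and }r\ge C_pk\log k .
\]
In particular, for large enough budgets the optimal factors for $p$ and $p'$ agree up to a constant.

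\section{Approximation Factors Below $k^{\theta}$}\label{sec:upper}

By Theorem \ref{thm:alg}, it remains to bound $\alpha_p$.

\begin{theorem}[Nearly Linear Budgets]\label{thm:peel}
Let $1<p<\infty$ with $p\neq 2$, and let $k$ be large enough in terms of $p$. If $16k\le N\le k\lambda^{q/2-1}$, then $\alpha_p(k,N)=O(\sqrt k/N^{1/q})$.
\end{theorem}
\begin{proof}
Assume $p<2$, and note that $q/2-1=q\theta$. Put
\[
t=N/k,\qquad\eta=4/\sqrt t\le1,\qquad s=\lceil\eta^{-2/(q\theta)}\rceil\le\lambda+1 .
\]
Let $L\in\R^{N\times N}$ have rank at most $k$, and let $Y\in\R^{N\times k}$ have orthonormal columns with $YY^TL=L$.

We build a product $\Pi$ of orthogonal projections, starting from $\Pi=I$. Call a Euclidean unit vector $\phi$ \emph{heavy} if it has at most $s$ nonzero entries and $\|(\Pi Y)^T\phi\|_2\ge\eta$. In each step, choose a maximal family of heavy vectors with disjoint supports, and let $W$ be the union of the supports.
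\begin{itemize}
\item If $|W|>N/16$, multiply $\Pi$ on the left by $I-\sum_\phi\phi\phi^T$ and continue.
\item Otherwise, multiply $\Pi$ on the left by the projection that zeroes the coordinates in $W$, and stop.
\end{itemize}

\begin{claim}
The final $\Pi$ satisfies $\rank(I-\Pi)\le N/8$ and $\|\Pi\|_{q\to q}\le(k/\lambda)^\theta$.
\end{claim}
\begin{proof}
The squared Frobenius norm of $\Pi Y$ starts at $k$. Each vector used in a step of the first kind decreases it by at least $\eta^2$. So these steps use at most $k/\eta^2=N/16$ vectors in total. Adding the last step gives the bound on the rank.

Each step of the first kind uses more than $N/(16s)$ vectors, so there are at most $s-1\le\lambda$ such steps. The projection in such a step is block diagonal with blocks of size at most $s$. Comparing $\ell_q$ with $\ell_2$ on each block shows that its norm on $\ell_q$ is at most $s^\theta$. Hence $\|\Pi\|_{q\to q}\le(\lambda+1)^{\theta\lambda}$. For large $k$ we have $(\lambda+1)^\lambda\le k/\lambda$, because $\log(\lambda+1)=\log\log k-\log\log\log k+o(1)$.
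\end{proof}

\begin{claim}
The final $\Pi$ satisfies $\|\Pi Y\|_{2\to q}\le2\eta$.
\end{claim}
\begin{proof}
Let $\|v\|_2=1$ and $u=\Pi Yv$. Then $\|u\|_2\le1$, and $u$ vanishes on the last set $W$. The $s$ largest entries of $u$ have $\ell_2$ norm less than $\eta$. Otherwise, normalizing them would give a vector that was heavy in the last step and is supported outside $W$, contradicting maximality.

So these entries have $\ell_q$ norm at most $\eta$, and all other entries are at most $\eta/\sqrt s$ in absolute value. By the inequality $\|x\|_q\le\|x\|_\infty^{2\theta}\|x\|_2^{2/q}$, the other entries have $\ell_q$ norm at most $\eta^{2\theta}s^{-\theta}\le\eta^{2\theta+2/q}=\eta$.
\end{proof}

Now let $T=I-\Pi+\Pi YY^T$. Then $TY=Y$, so $TL=L$. Since $\|\Pi\|_{2\to2}\le1$,
\[
\tr T\le2\rank(I-\Pi)+k\le N/2 .
\]
Since $\|Y^T\|_{q\to2}\le N^\theta$, the two claims give
\[
\|T\|_{q\to q}\le1+(k/\lambda)^\theta+2\eta N^\theta=1+(k/\lambda)^\theta+8k^\theta t^{-1/q}.
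\]
The assumption $t\le\lambda^{q\theta}$ implies $1\le(k/\lambda)^\theta\le k^\theta t^{-1/q}=\sqrt k/N^{1/q}$. Lemma \ref{lem:test} completes the proof.
\end{proof}

\begin{theorem}[Large Budgets]\label{thm:power}
Let $1\le p<\infty$, $1\le t\le k$, and $k'=\binom{k+t}{t}$. Then $\alpha_p(k,2k')\le10(2ek/t)^\theta$.
\end{theorem}
\begin{proof}
Let $\rank L\le k$, $M=I_{2k'}-L$ and $\eps=\gamma_p(M)$. We may assume $\eps\le1/4$. The $t$th entrywise power of $M$ is $\Delta+(-L)^{\circ t}$, where $\Delta$ is diagonal and
\[
|\Delta_{ii}|=|M_{ii}^t-(M_{ii}-1)^t|\ge(3/4)^t-(1/4)^t\ge2^{-t}.
\]
The columns of $L^{\circ t}$ lie in the span of the degree-$t$ monomials in $k$ fixed vectors, so its rank is at most $k'$. Thus $\Delta^{-1}M^{\circ t}$ is the identity minus a matrix of rank at most $k'$. By Lemma \ref{lem:basic}, it has $\gamma_p\le(2\eps)^t$. Lemma \ref{lem:test} now gives $(2\eps)^{-t}\le5(k')^\theta\le5(2ek/t)^{\theta t}$. Take $t$th roots.
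\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
For part 1, apply Theorem \ref{thm:peel} with $N=\min(2r,\lfloor k\lambda^{q/2-1}\rfloor)$, and use that $\alpha_p$ is nonincreasing. If $k$ is bounded in terms of $p$, Lemma \ref{lem:test} suffices. For part 2, use Theorem \ref{thm:power}, and run the algorithm with budget $r=\lceil C_p\binom{k+t}{t}\log k\rceil$ if $p>1$, or $r=\binom{k+t}{t}$ if $p=1$. In both parts, Theorem \ref{thm:alg} turns the bound on $\alpha_p$ into the approximation factor.
\end{proof}

\section{Lower Bound for $\poly(k)$ Columns}\label{sec:lower}

\begin{theorem}[Bilinear Forms on Induced Matchings]\label{thm:rs}
Let $1<p\le2$, $h\ge2$ and $w=2^{h-1}$. Let $Q\ge w$ be a power of two, and let $1\le m\le w$. There is a real $Q^{mh}\times Q^{mh}$ matrix $L$ with
\[
\rank L\le Q^{4w}\qquad\text{and}\qquad\gamma_p(I-L)\le h\,Q^{m-2\theta w}.
\]
\end{theorem}
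\begin{proof}
Let $\F$ be the field with $Q$ elements, and fix a nontrivial additive character $\chi:\F\to\{\pm1\}$. Consider a bipartite graph with a copy of $\{0,1\}^h$ on each side. For $j\in[h]$, let
\[
\mathcal M_j=\{(u,v):u_j=v_j=0\text{ and }u_i\ne v_i\text{ for all }i\ne j\}.
\]
This is a perfect matching, with $w$ edges, on the vertices whose $j$th coordinate is $0$. For $i\ne j$, every edge of $\mathcal M_i$ has exactly one endpoint among these vertices.

Let $c:\F^m\to\F^w$ be a Reed--Solomon encoding, which evaluates a polynomial of degree less than $m$ at $w$ distinct points. It is linear, and each nonzero codeword has more than $w-m$ nonzero entries. For each $j$, identify the $w$ coordinates with the edges of $\mathcal M_j$. To $z=(z_1,\dots,z_h)\in(\F^m)^h$ we associate the bilinear form
\[
F_z(x,y)=\sum_{j=1}^h\ \sum_{e=(u,v)\in\mathcal M_j}c(z_j)_e\,x_uy_v ,\qquad x,y\in\F^{\{0,1\}^h}.
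\]
Define
\[
L(z,z')=\E_{x,y}\,\chi(F_{z-z'}(x,y))=\E_{x,y}\,\chi(F_z(x,y))\,\chi(F_{z'}(x,y)).
\]
There are $4w$ variables, so $L$ is an average of $Q^{4w}$ rank-one matrices. Its diagonal entries equal $1$. Let $L^{(j)}(z,z')=\mathbf 1[z_j\ne z_j']\,L(z,z')$.

\begin{claim}
For each $j$, $\gamma_p(L^{(j)})\le Q^{m-2\theta w}$.
\end{claim}
\begin{proof}
Fix the variables at all vertices whose $j$th coordinate is $1$. Then $L^{(j)}$ is the average, over these choices, of the matrices obtained by averaging over the remaining variables only. By the triangle inequality, it suffices to bound $\gamma_p$ for one choice. As a function of the remaining variables,
\[
F_z=\sum_{e=(u,v)\in\mathcal M_j}\big(c(z_j)_e\,x_uy_v+a_e(z)\,x_u+b_e(z)\,y_v\big),
\]
where $a(z),b(z)\in\F^w$ are linear in $z$. So the matrix in question has entries $\phi(\pi(z)-\pi(z'))$, where $\pi(z)=(z_j,a(z),b(z))$ and
\[
\phi(\zeta,a,b)=\mathbf 1[\zeta\ne0]\prod_{e\in\mathcal M_j}\E_{\xi,\xi'\in\F}\,\chi\big(c(\zeta)_e\,\xi\xi'+a_e\xi+b_e\xi'\big).
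\]
This matrix is obtained by deleting and repeating rows and columns of the convolution matrix of $\phi$ on $\F^m\times\F^w\times\F^w$. By Lemma \ref{lem:basic}, its $\gamma_p$ norm is at most $\|\phi\|_q$.

To compute a factor of the product, first average over $\xi$. This gives the indicator of $c(\zeta)_e\xi'+a_e=0$. If $c(\zeta)_e\ne0$, the factor therefore has absolute value $1/Q$ for all $Q^2$ pairs $(a_e,b_e)$. If $c(\zeta)_e=0$, the factor is $\mathbf 1[a_e=b_e=0]$. Writing $|c(\zeta)|$ for the number of nonzero entries of $c(\zeta)$, we obtain
\[
\|\phi\|_q^q=\sum_{\zeta\ne0}Q^{(2-q)|c(\zeta)|}\le Q^{m+(2-q)(w-m)}.
\]
Since $(q-2)/q=2\theta$ and $1/q+2\theta\le1$, this gives $\|\phi\|_q\le Q^{m-2\theta w}$.
\end{proof}

Let $G^{(j)}(z,z')=\mathbf 1[z_i=z'_i\text{ for all }i<j]$. This is an identity matrix with repeated rows and columns, so $\gamma_p(G^{(j)})\le1$. Classifying the pairs $z\ne z'$ by the first block in which they differ gives
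\[
L-I=\sum_{j=1}^hG^{(j)}\circ L^{(j)} .
\]
The theorem follows from the claim and part 1 of Lemma \ref{lem:basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}, part 2]
By Lemma \ref{lem:hard}, it suffices to bound $\alpha_p(k,N)$ for $N=2r$. We may assume that $p\le2$, and that $k$ is large, since $\alpha_p\ge1$. Let $h=\lfloor\frac12\log\log k\rfloor$, so that $w=2^{h-1}$ lies between $\frac14\sqrt{\log k}$ and $\frac12\sqrt{\log k}$. Let $Q$ be the largest power of two with $Q^{4w}\le k$. Then
\[
w\le Q\le2^{\sqrt{\log k}}\qquad\text{and}\qquad Q^{2\theta w}\ge k^{\theta/2}\,2^{-w}.
\]
Let $m=\lceil(\log_QN)/h\rceil$, so that $Q^{mh}\ge N$ and $Q^m\le QN^{1/h}$. If $m\le w$, Theorem \ref{thm:rs} gives
\[
\alpha_p(k,N)\ge\frac{Q^{2\theta w}}{h\,Q\,N^{1/h}}\ge k^{\theta/2}\,N^{-1/h}\,2^{-O(\sqrt{\log k})}.
\]
If $m>w$, then $N^{1/h}>Q^w$. The middle expression is then less than $1$, so the same bound holds trivially. Finally, $1/h\le3/\log\log k$ for large $k$.
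\end{proof}

\end{document}
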